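\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{que}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\OO}{\mathcal{O}}

\title{Homogeneous and inhomogeneous\\ Legendrian subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the adjoint varieties of types $E_6$ and $E_7$ contain infinitely many families of smooth inhomogeneous Legendrian subvarieties, enough to approximate every Legendrian germ. In types $G_2$, $F_4$ and $E_8$ we obtain this only up to finitely many singular points. We also complete the classification of homogeneous manifolds having a Legendrian embedding, equivariant or not, into a projective space.
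\end{abstract}

\section{Introduction}

Our subject is Legendrian subvarieties of adjoint varieties. Let $G$ be a complex simple Lie group with Lie algebra $\g$ and Killing form $\langle\cdot,\cdot\rangle$, and let $O\subset\g$ be the orbit of a highest root vector. The formula
$$
\theta_y([a,y])=\langle y,a\rangle \qquad (y\in O,\ a\in\g)
$$
defines a $1$-form on $O$, and $d\theta$ is symplectic (see \cite{beauville}).

\begin{defin}
The \emph{adjoint variety} of $G$ is $Z=\PP(O)$. Write $\dim Z=2n+1$. A closed irreducible subvariety $X\subset Z$ of dimension $n$ is \emph{Legendrian} if $\theta$ vanishes on the smooth part of the cone $\hat X\subset O$. Legendrian germs and immersions are defined in the same way.
\end{defin}

The variety $Z$ is the twistor space of a quaternion-K\"ahler symmetric space of real dimension $4n$, called a Wolf space \cite{wolf}. A smooth Legendrian subvariety projects to a compact immersed totally complex submanifold of real dimension $2n$, which is K\"ahler and minimal (see \cite{takeuchi}, \cite{am}). We call a projective manifold \emph{homogeneous} if its automorphism group acts transitively, with no reference to any embedding.

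For classical groups there are many inhomogeneous smooth Legendrian subvarieties. In types $A$, $B$ and $D$ they come from the conormal constructions of projective geometry and Lie sphere geometry. In type $C$, where $Z=\PP^{2n+1}$, they were found for $n=1$ in \cite{bryant}, for $n=2$ in \cite{lm} and for all $n$ in \cite{hyperplane}. This leaves:

\begin{que}\label{question}
Does an adjoint variety of exceptional type contain a smooth Legendrian subvariety which is not homogeneous?
\end{que}

Adjoint varieties of the same dimension are birational as contact manifolds \cite{burstall}, so Legendrian subvarieties can be carried over from $\PP^{2n+1}$ (see \cite{am}). This gives no control of the singularities of the result. The totally geodesic examples are classified in \cite{takeuchi} and the equivariantly embedded flag varieties in \cite{kwon}. In exceptional types, all the smooth compact examples we know of in the literature are homogeneous.

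We say that a class of subvarieties \emph{approximates} a germ $\Lambda$ if, for every $k$, the $k$-jet of $\Lambda$ is a limit of $k$-jets of these subvarieties at smooth points. The main result of section \ref{section_envelopes} is:

\begin{theo}\label{theorem_main}
Let $Z$ be the adjoint variety of type $E_6$ or $E_7$, so that $n=10$ or $n=16$.
\begin{itemize}
\item[(a)] There are smooth Legendrian subvarieties of $Z$ which map onto curves of arbitrarily large genus.
\item[(b)] There are smooth Legendrian subvarieties of $Z$ of general type, and they approximate every germ of a Legendrian submanifold of $Z$.
\end{itemize}
\end{theo}

The varieties in (a) have unbounded first Betti number, and they are inhomogeneous once the genus is at least $2$. Applying the twistor projection we get:

\begin{cor}
Each of the Wolf spaces $E_6/SU(6)Sp(1)$ and $E_7/Spin(12)Sp(1)$ contains compact immersed inhomogeneous totally complex submanifolds of half its dimension, of infinitely many homotopy types.
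\end{cor}

For the other three exceptional groups we do not answer question \ref{question}. What we prove there is:

\begin{theo}\label{theorem_isolated}
In types $G_2$, $F_4$ and $E_8$, statements (a) and (b) hold with ``smooth'' replaced by ``with at most finitely many singular points''.
\end{theo}

Section \ref{section_homogeneous} concerns the opposite problem of finding the homogeneous Legendrian subvarieties of $\PP^{2n+1}$. For $n\ge2$ the known ones are the linear subspaces and the \emph{subadjoint varieties}: $\PP^1\times Q^{n-1}$, the Lagrangian Grassmannian $LG(3,6)$, the Grassmannian $G(3,6)$, the $15$-dimensional spinor variety and $E_7/P_7$, in their standard embeddings. The expectation that there are no others is recorded in the introduction of \cite{thesis}. It is known for equivariant embeddings, and \cite{lm} proves it for products and for Picard number one. We settle the remaining case:

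\begin{theo}\label{theorem_homogeneous}
Let $n\ge2$ and let $X\subset\PP^{2n+1}$ be a Legendrian subvariety which is homogeneous as an abstract variety. Then $X$ is a linear subspace or a subadjoint variety.
\end{theo}

The restriction $n\ge2$ is needed, since every curve has a Legendrian embedding in $\PP^3$ by \cite{bryant}.

\section{Envelopes of Legendrian families}\label{section_envelopes}

Our examples are envelopes of families of Legendrian subvarieties. Locally this is the classical method of generating families, and part III of theorem \ref{theorem_envelope} is the usual argument for transversal symplectic reduction (see \cite{weinstein}). To get a compact result we need a family with a projective base whose members do not degenerate.

\subsection{Families over flag varieties}

From now until the end of this section $G$ is exceptional.

\begin{lem}\label{lemma_family}
There are a parabolic subgroup $P<G$, whose Lie algebra has nilradical $\n$, and a $P$-orbit $\hat S^0\subset O\cap\n$ of dimension $n+1$, stable under scalars, with the following property. Let $S\subset Z$ be the closure of $S^0=\PP(\hat S^0)$. Then $S\setminus S^0$ is empty in types $E_6$, $E_7$ and is one point in types $G_2$, $F_4$, $E_8$.
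\end{lem}

\begin{proof}
Let $e$ be a highest root vector. In types $E_6$ and $E_7$ some simple root has coefficient $1$ in the highest root. It defines a grading
$$
\g=\g_{-1}\oplus\g_0\oplus\g_1,\qquad e\in\g_1 .
$$
Let $P$ have Lie algebra $\g_0\oplus\g_1$ and put $\hat S^0=P\cdot e\subset\g_1=\n$. The maximal torus rescales $e$. The point $[e]$ is fixed by a Borel subgroup of $P$, so $S^0$ is closed.

The dimension of $\hat S^0$ is $\dim[\g_0,e]$. The skew form $(a,b)\mapsto\langle[e,a],b\rangle$ on $\g$ has rank $\dim[\g,e]=2n+2$, and it vanishes on $\g_i\times\g_j$ unless $i+j=-1$. Hence its restriction to $\g_0\times\g_{-1}$ has rank $n+1$. Since $\g_{-1}$ is dual to $\g_1$, this rank equals $\dim[\g_0,e]$.

In the other types let $P$ be the stabiliser of $[e]$. It corresponds to the contact grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, where $\g_2=\C e$ and the bracket $\g_1\times\g_1\to\g_2$ is non degenerate. The lines on $Z$ through $[e]$ are parametrised by the closed orbit $\Sigma\subset\PP(\g_1)$ of the Levi subgroup (see \cite{lm_lines}). This orbit is the twisted cubic, $LG(3,6)$ or $E_7/P_7$, and it has dimension $n-1$. Let $S\subset\PP(\g_1\oplus\g_2)=\PP(\n)$ be the union of these lines. For $a,y\in\g_1$ we have $\exp(a)\cdot y=y+[a,y]$, so $P$ acts transitively on the cone over $S^0=S\setminus\{[e]\}$.
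\end{proof}

Put $M=G/P$. In type $E_6$ this is the Cayley plane and $S$ is the spinor tenfold. In type $E_7$ we have $M=E_7/P_7$ and $S$ is the Cayley plane.

For $m=gP$ we write $S_m$, $S^0_m$, $\hat S^0_m$ and $\n_m$ for the translates by $g$. The Killing form identifies $\n_m$ with $T^*_mM$. Thus each $y\in\hat S^0_m$ is both a point of $O$ and a non-zero covector at $m$. In particular $\dim M\ge n+1$. Let
$$
\hat W=\{(m,y)\in M\times O \mid y\in\hat S^0_m\},
$$
with projections $p$ to $M$ and $q$ to $O$. We use the same letters for the projections of $M\times Z$.

\begin{lem}\label{lemma_forms}
For $\xi\in T_{(m,y)}\hat W$ we have $(q^*\theta)(\xi)=y\big(dp(\xi)\big)$.
\end{lem}

\begin{proof}
The group $G$ acts transitively on $\hat W$, so $\xi$ is induced by some $a\in\g$. Both sides are then equal to $\langle y,a\rangle$.
\end{proof}

Applied to vectors tangent to the fibres of $p$, the lemma shows that every $S_m$ is Legendrian.

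\subsection{The envelope over a complete intersection}

\begin{defin}
Let $B\subset M$ be a locally closed complex submanifold. The \emph{envelope} over $B$ is
$$
E(B)=\{(m,[y])\in B\times Z \mid [y]\in S_m,\ y|_{T_mB}=0\}.
$$
We denote by $E^0(B)$ the open subset where $[y]\in S^0_m$.
\end{defin}

Let $b=\dim B$, and let $\hat W_B$ be the part of $\hat W$ lying over $B$. In local coordinates $x_1,\dots,x_b$ on $B$ write $y|_{T_mB}=\sum\sigma_i\,dx_i$. The $\sigma_i$ are functions on $\hat W_B$, and their common zero set is the cone over $E^0(B)$. Lemma \ref{lemma_forms} reads
\begin{equation}\label{equation_forms}
q^*\theta=\sum_{i=1}^b\sigma_i\,dx_i,\qquad q^*d\theta=\sum_{i=1}^b d\sigma_i\wedge dx_i \qquad\text{on }\hat W_B .
\end{equation}

Fix a very ample line bundle $A$ on $M$ and integers $l\ge3$ and $1\le b\le n$. Put $c=\dim M-b\ge1$. Let $U\subset H^0(M,A^l)^{\oplus c}$ be the dense open set of sections $s$ which are transversal to zero, and let $B_s$ be the zero set of $s$.

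\begin{theo}\label{theorem_envelope}
For general $s\in U$ and $B=B_s$ the following hold.
\begin{itemize}
\item[I.] The projection $E(B)\to B$ is surjective, and every component of $E(B)$ has dimension at least $n$.
\item[II.] The differentials $d\sigma_1,\dots,d\sigma_b$ are independent at every common zero of the $\sigma_i$ in $\hat W_B$, so $E^0(B)$ is smooth of dimension $n$. The set $E(B)\setminus E^0(B)$ is finite, and it is empty in types $E_6$ and $E_7$.
\item[III.] The map $q\colon E^0(B)\to Z$ is a Legendrian immersion.
\item[IV.] The map $q\colon E(B)\to Z$ is injective.
\end{itemize}
\end{theo}

We first count the conditions imposed on $s$ by points of the envelope.

\begin{lem}\label{lemma_count}
Let $[y]\in S_m$. The set of $s\in U$ with $(m,[y])\in E(B_s)$ has codimension at least $\dim M$. If $m'\ne m$ and $[y']\in S_{m'}$, then the set of $s\in U$ for which $E(B_s)$ contains both $(m,[y])$ and $(m',[y'])$ has codimension at least $2\dim M$.
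\end{lem}

\begin{proof}
The first condition depends only on the $1$-jet of $s$ at $m$. It requires that $s(m)=0$ and that the $b$-dimensional kernel of $d_ms$ lie in the hyperplane $\ker y$. In the space of $1$-jets this has codimension $c+b=\dim M$.

It remains to see that the $1$-jets of a section of $A^l$ at $m$ and $m'$ can be prescribed independently. Choose $a\in H^0(M,A)$ vanishing at $m'$ but not at $m$. The sections in $a^{l-1}H^0(M,A)$ realise all $1$-jets at $m$, and their $1$-jets at $m'$ are zero because $l\ge3$. Now exchange the roles of $m$ and $m'$.
\end{proof}

The four parts of theorem \ref{theorem_envelope} are proved in turn.

\subsubsection{I.~Surjectivity}

\begin{proof}
The fibre of $E(B)$ over $m$ is cut out by $b\le n$ linear equations in the $n$-dimensional projective variety $S_m$, so it is not empty. The union of the $\{m\}\times S_m$ for $m\in B$ has pure dimension $b+n$, and $E(B)$ is locally defined in it by $b$ equations.
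\end{proof}

\subsubsection{II.~Smoothness}

\begin{proof}
Consider the manifold of triples $(s,m,y)$ with $s\in U$ and $(m,y)\in\hat W_{B_s}$. It is smooth over $U$. It carries the vector bundle with fibre $K^*$, where $K=\ker d_ms$, and this bundle has the section $\sigma=y|_K$.

Take a zero $(s,m,y)$ of $\sigma$. Keep $m$ and $y$ fixed, and move $s$ among the sections vanishing at $m$. Then $d_ms$ moves arbitrarily, so $K$ moves in an arbitrary tangent direction $\psi\in\operatorname{Hom}(K,T_mM/K)$ of the Grassmannian. The corresponding derivative of $\sigma$ is $y\circ\psi$. Since $y$ is a non-zero form on $T_mM/K$, these derivatives fill $K^*$.

Hence $\sigma$ is transversal to zero. By generic smoothness a general $s$ is a regular value of the projection $\{\sigma=0\}\to U$. For such $s$ the restriction of $\sigma$ to $\hat W_{B_s}$ is transversal to zero, which is the first claim.

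By lemma \ref{lemma_family}, there are no pairs $(m,[y])$ with $[y]\in S_m\setminus S^0_m$ in types $E_6$ and $E_7$. In the other types they form a variety of dimension $\dim M$. By lemma \ref{lemma_count} only finitely many of them lie in a general envelope.
\end{proof}

\subsubsection{III.~Immersion}

\begin{proof}
We work on cones, which is enough since $q$ commutes with scalars. By \eqref{equation_forms}, the form $q^*\theta$ vanishes on the cone over $E^0(B)$.

Let $\xi$ be a tangent vector to this cone with $dq(\xi)=0$. Then $d\sigma_i(\xi)=0$ for all $i$, and contracting the second formula of \eqref{equation_forms} with $\xi$ gives
$$
\sum_{i=1}^b dx_i(\xi)\,d\sigma_i=0
$$
as a covector on $\hat W_B$. By part II every $dx_i(\xi)$ is zero, that is $dp(\xi)=0$. Since $\hat W_B\subset B\times O$, we conclude that $\xi=0$.
\end{proof}

\subsubsection{IV.~No double points}

\begin{proof}
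The variety of pairs $(m,z)$ with $z\in S_m$ has dimension $\dim M+n$, and it maps equivariantly onto the homogeneous space $Z$. So for every $z\in Z$ the set $\{m \mid z\in S_m\}$ has dimension $\dim M-n-1$. The triples $(m,m',z)$ with $m\ne m'$ and $z\in S_m\cap S_{m'}$ therefore form a variety of dimension at most
$$
(2n+1)+2(\dim M-n-1)=2\dim M-1 .
$$
By lemma \ref{lemma_count}, each triple gives a double point of $q|_{E(B_s)}$ only for $s$ in a subset of codimension at least $2\dim M$. Hence a general $s$ has no double point.
\end{proof}

\begin{cor}\label{corollary_embedding}
Let $B$ be as in theorem \ref{theorem_envelope} and let $E$ be an irreducible component of $E(B)$. Then $q(E)$ is a Legendrian subvariety, and $q\colon E\to q(E)$ is bijective and is an isomorphism outside a finite set. In types $E_6$ and $E_7$ it is an isomorphism of smooth varieties. In the other types $q(E)$ has at most finitely many singular points.
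\end{cor}

\begin{proof}
By parts I and II, $E^0(B)$ is dense in $E(B)$. Let $F$ be the finite set $q\big(E(B)\setminus E^0(B)\big)$. By parts III and IV, $q\colon E^0(B)\to Z\setminus F$ is a proper injective Legendrian immersion, hence a closed embedding.
\end{proof}

\subsection{Proof of theorems \ref{theorem_main} and \ref{theorem_isolated}}

For a singular variety, statements (a) and (b) refer to the maps from, and the Kodaira dimension of, a resolution.

\begin{proof}[Proof of (a)]
Take $b=1$. By adjunction, the genus of the complete intersection curve $B$ tends to infinity with $l$. By part I of theorem \ref{theorem_envelope}, some component of $E(B)$ maps onto $B$. Apply corollary \ref{corollary_embedding} to this component.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\Lambda$ be a germ of a Legendrian submanifold at $z=[y]$, and fix $k\ge1$. By homogeneity there is $m_0\in M$ with $z\in S^0_{m_0}$.

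\medskip
\emph{Step 1 - general position.}
In Darboux coordinates $\Lambda$ is the $1$-jet graph of the zero function. The $1$-jet graphs of small quadratic forms are Legendrian germs at $z$ close to $\Lambda$, and their tangent spaces fill an open subset of the Lagrangian Grassmannian of the contact hyperplane. So we may assume that
\begin{equation}\label{equation_transversal}
T_z\Lambda\cap T_zS_{m_0}=0 .
\end{equation}

\emph{Step 2 - the germ lies in an envelope.}
The projection $\hat W/\C^*\to Z$ is an equivariant map of homogeneous spaces, so it has a local holomorphic section through $(m_0,z)$. Restricting it to $\Lambda$ we get a map $\mu\colon\Lambda\to M$ with $\mu(z)=m_0$ and $z'\in S^0_{\mu(z')}$ for all $z'\in\Lambda$. A vector in $\ker d_z\mu$ is tangent to $S_{m_0}$, so $\mu$ is an immersion by \eqref{equation_transversal}.

Let $B_0=\mu(\Lambda)$, a germ of dimension $n$, and let $\Gamma\subset\hat W_{B_0}$ be the cone over the graph of $\mu$. The form $q^*\theta$ vanishes on $\Gamma$, and $\Gamma\to B_0$ is a submersion. By \eqref{equation_forms}, all the $\sigma_i$ vanish on $\Gamma$.

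\medskip
\emph{Step 3 - the envelope is locally a graph.}
Suppose $w\in T_y\hat S^0_{m_0}$ satisfies $d\sigma_i(w)=0$ for all $i$. Since also $dx_i(w)=0$, formula \eqref{equation_forms} shows that $w$ is $d\theta$-orthogonal to $dq(T\Gamma)=T_y\hat\Lambda$. This subspace is Lagrangian, so it contains $w$. By \eqref{equation_transversal}, $w\in\C y$.

Thus the $n$ equations $\sigma_i=0$ have an invertible Jacobian along the $n$-dimensional fibre $S_{m_0}$ at $z$. By the implicit function theorem, for $B$ close to $B_0$ the envelope $E(B)$ is, near $(m_0,z)$, the graph of a holomorphic map $B\to Z$. The equations involve only first derivatives of a parametrisation of $B$. Hence the $k$-jet of this map depends continuously on the $(k+1)$-jet of $B$. For $B=B_0$ the map is $\mu^{-1}$, by step 2.

\medskip
\emph{Step 4 - passing to a projective base.}
Take $b=n$, and take $l\ge\max(3,k+1)$ so large that $K_M\otimes A^{cl}$ is ample. Sections of $A^l$ realise all $(k+1)$-jets at $m_0$. So there is $s_0\in H^0(M,A^l)^{\oplus c}$ whose zero set is cut out transversally at $m_0$ and has the same $(k+1)$-jet there as $B_0$.

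Let $s$ tend to $s_0$ through sections satisfying theorem \ref{theorem_envelope}, and let $E_s$ be the component of $E(B_s)$ containing the graph from step 3. The $k$-jets of $q(E_s)$ at suitable points near $z$ tend to the $k$-jet of $\Lambda$. The map $E_s\to B_s$ is dominant and generically finite, and $K_{B_s}$ is ample, so $E_s$ is of general type. Corollary \ref{corollary_embedding} finishes the proof.
\end{proof}

\subsection{Remarks on the three remaining types}

The singular points in theorem \ref{theorem_isolated} come from the vertex of $S$, and no other choice of $P$ gives a smooth $S$. Indeed, an irreducible subvariety of $Z$ stable under a Borel subgroup is a Schubert variety. By \cite{hongmok}, in a flag variety attached to a long simple root the smooth Schubert varieties are the homogeneous ones given by subdiagrams of the Dynkin diagram. For the adjoint varieties of $G_2$, $F_4$ and $E_8$ the proper ones have dimension at most $1$, $5$ and $12$, while $n$ is $2$, $7$ and $28$. So a positive answer to question \ref{question} in these types would need a different construction.

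\section{Homogeneous Legendrian subvarieties of projective space}\label{section_homogeneous}

Here $V$ is a symplectic vector space of dimension $2n+2$ with $n\ge2$, and $X\subset\PP(V)$ is a smooth Legendrian subvariety. This means that the affine tangent spaces of $X$ are Lagrangian subspaces of $V$. We write $h$ for the hyperplane class.

\subsection{Reduction to a simple group}

The affine tangent spaces form a bundle $\hat T$ with $V/\hat T\simeq\hat T^*$, so $\operatorname{ch}_2(\hat T)=0$. Moreover $\hat T$ is an extension of $TX(-1)$ by $\OO_X(-1)$. If $t_1,\dots,t_n$ are the Chern roots of $TX$, we obtain the identity of \cite[prop.~3]{lm}:
\begin{equation}\label{equation_chern}
h^2+\sum_{i=1}^n(t_i-h)^2=0\qquad\text{in }H^4(X,\R).
\end{equation}
In particular $X$ is not an abelian variety. We use three known results.

\begin{theo}\label{theorem_known}
For $X$ as above:
\begin{itemize}
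\item[(i)] If $X$ is a product of two varieties of positive dimension, then it is $\PP^1\times Q^{n-1}$ in the Segre embedding \cite[\S2]{lm}.
\item[(ii)] If $X$ is a flag variety of Picard number one, then it is linear or subadjoint \cite[thm.~11]{lm}.
\item[(iii)] If $X$ is not linear, then every connected group of projective transformations preserving $X$ lies in the image of $Sp(V)$ \cite{toric}.
\end{itemize}
\end{theo}

By \cite{borelremmert}, a homogeneous projective manifold is a product of an abelian variety and flag varieties of simple groups. So theorem \ref{theorem_homogeneous} follows from (i), (ii) and the next proposition.

\subsection{Flag varieties of higher Picard number}

\begin{prop}
A flag variety $X=H/R$ of a simple group $H$, of Picard number at least $2$, has no Legendrian embedding into a projective space.
\end{prop}

\begin{proof}
Suppose it has one. Let $\mathfrak t$ be the real span of the coroots of $H$. Let $\Phi^+$ be the set of positive roots, and $\Phi^+_R\subset\Phi^+$ those of the Levi factor of the parabolic subgroup $R$. Define quadratic forms on $\mathfrak t$ by
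$$
N=\sum_{\alpha\in\Phi^+}\alpha^2,\qquad N_R=\sum_{\alpha\in\Phi^+_R}\alpha^2 .
$$
The form $N$ is positive definite and spans the quadratic invariants of the Weyl group.

By \cite{borel}, the real cohomology of the full flag variety of $H$ is the quotient of $\operatorname{Sym}\mathfrak t^*$ by the invariants of positive degree. Choose signs so that ample classes are dominant. Then the Chern roots of $TX$ pull back to the roots in $\Phi^+\setminus\Phi^+_R$; denote their sum by $c_1$. The class $h$ pulls back to a non-zero integral weight vanishing on $\alpha^\vee$ for all $\alpha\in\Phi^+_R$. By \eqref{equation_chern}, the quadratic form $N-N_R-2hc_1+(n+1)h^2$ is a multiple of $N$. So for some $\kappa\in\R$ we have
\begin{equation}\label{equation_quadratic}
\kappa N-N_R=h\cdot\big(2c_1-(n+1)h\big)\qquad\text{on }\mathfrak t .
\end{equation}

The subspace of $\mathfrak t$ on which all roots of $\Phi^+_R$ vanish has dimension equal to the Picard number of $X$, which is at least $2$. Hence it contains a vector $v\ne0$ with $h(v)=0$. Evaluating \eqref{equation_quadratic} at $v$ gives $\kappa N(v)=0$, so $\kappa=0$.

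If there were a root $\alpha\in\Phi^+_R$, evaluation at $\alpha^\vee$ would now give $N_R(\alpha^\vee)=0$, whereas $N_R(\alpha^\vee)\ge\alpha(\alpha^\vee)^2=4$. So $R$ is a Borel subgroup, and \eqref{equation_quadratic} becomes $2c_1=(n+1)h$. For every simple root $\alpha$ we have $c_1(\alpha^\vee)=2$, and thus
$$
(n+1)\,h(\alpha^\vee)=4 .
$$
The rank of $H$ is at least $2$, so $n=\#\Phi^+\ge3$. It follows that $n=3$, that $H$ is of type $A_2$, and that $h$ is the highest root.

The variety $X$ spans $\PP(V)=\PP^7$. Otherwise it lies in a hyperplane $u^\perp$, every affine tangent space contains $u$, and $X$ is a smooth cone, hence linear. The complete linear system of $h$ also maps to $\PP^7$. Therefore $V$ is the adjoint representation of $\mathfrak{sl}_3$ and $X$ is the closed orbit in $\PP(V)$. By theorem \ref{theorem_known} (iii), this representation has an invariant symplectic form. But it is irreducible and carries the symmetric Killing form, which contradicts Schur's lemma.
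\end{proof}

\end{document}
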